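# Rough and Skorohod integrals in the plane, one variable at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chouk and Tindel's change of variables formula for rough sheets with both Hölder exponents above $1/3$. The main estimate consists of two applications of the one-parameter sewing lemma. We also give short proofs of their Skorohod formulas and their Skorohod–Stratonovich corrections.

## 1. Known results and what is new

Throughout, $\Delta=I\times J=[s,s']\times[t,t']\subset[0,1]^2$. We write $g(I)=g_{s'}-g_s$ for the increment of a path and $\square g(\Delta)$ for the rectangular increment of a sheet. For a smooth real sheet $x$, put
$$y^j=\varphi^{(j)}(x),\qquad \xi=\partial_1\partial_2x\,du\,dv,\qquad \omega=\partial_1x\,\partial_2x\,du\,dv .$$
The chain rule gives
$$\square\varphi(x)=z^1+z^2,\qquad z^1=\iint_\Delta y^1\xi,\qquad z^2=\iint_\Delta y^2\omega. \tag{1}$$

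**Known results.** Chouk and Tindel [CT, Theorem 1.4], following Chouk and Gubinelli [CG], extend (1) to rough sheets with exponents $\gamma_1,\gamma_2>1/3$ and to $\varphi\in C_b^8$. They use 36 iterated integrals, a two-parameter sewing map, and splitting and gluing operators. The simplest treatment I know is that of Hakiki and Tindel [HT]. It uses 14 iterated integrals but assumes $\gamma_2>1/2$, and it leaves the fully rough case to future work.

Skorohod formulas for the fractional Brownian sheet are due to Tudor and Viens. They treat Hurst indices above $1/2$ in [TV1], and smaller indices with an extended divergence in [TV2]. For indices above $1/3$, [CT, Theorem 1.8] obtains the formula with the ordinary divergence and compares it with (1). A class of more regular Gaussian sheets is treated in [CT, Theorem 1.7].

**What is new.** Theorems A, B and C below contain Theorems 1.4, 1.8 and 1.7 of [CT], respectively.

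- The pathwise proof uses no two-parameter sewing and no algebra of increments. It shows that $x$ and three families of iterated integrals determine both $z^1$ and $z^2$, and that $\varphi\in C^6$ suffices.
- The Skorohod proof uses no rough integration and works for all Hurst indices above $1/4$.

No result of [CT], [CG] or [HT] is used. As in [CT], the integrands are functions of $x$. The general controlled integrands of [CG] and [HT] are not considered.

**Borrowed ideas.** Lemmas 1 and 2 are standard [G, FdP], and I include their proofs. One-parameter rough integrals are iterated in [GH] and [CP] for product drivers $dX_u\,dY_v$. The frequency cutoff and the Wick expansions follow [CT].

## 2. The pathwise theorem

Fix $\gamma_1,\gamma_2\in(1/3,1]$, and put $\alpha=|I|^{\gamma_1}$ and $\beta=|J|^{\gamma_2}$. On $\Delta$ write $x_{uv}=x_{st}+a+b+c$, where
$$a=x_{ut}-x_{st},\qquad b=x_{sv}-x_{st},\qquad c=\square x([s,u]\times[t,v]).$$
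Let $\bar a,\bar b,\bar c$ be their values at $(s',t')$, and let $X_I(v)=x_{s'v}-x_{sv}$.

The norm $\|x\|_\gamma$ is the least $M$ such that, on every rectangle,
$$|x_{st}|\le M,\qquad |\bar a|\le M\alpha,\qquad |\bar b|\le M\beta,\qquad |\bar c|\le M\alpha\beta .$$
It includes the values on the axes, since rectangular increments alone do not determine $\varphi(x)$. Applying (1) to the interpolation $\bar x=x_{st}+\sigma\bar a+\tau\bar b+\sigma\tau\bar c$ gives, for $\Phi\in C^2$,
$$\square\Phi(x)(\Delta)=\int_0^1\!\!\int_0^1\big[\Phi'(\bar x)\bar c+\Phi''(\bar x)(\bar a+\tau\bar c)(\bar b+\sigma\bar c)\big]\,d\sigma\,d\tau. \tag{2}$$

**The rough sheet of [CT].** It is specified by their Hypotheses 1.2 and 5.1; see their Remark 1.3. We need only the following entries, each listed with its Hölder weight. For $\nu\in\{\xi,\omega\}$ and $w=\iint_{[s,u]\times[t,v]}\omega$, it contains
$$\iint_\Delta g\,\nu\quad(g=1,a,b,c,w),\qquad\text{weights }\ \alpha\beta,\ \alpha^2\beta,\ \alpha\beta^2,\ \alpha^2\beta^2,\ \alpha^2\beta^2. \tag{3}$$
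For any second interval $I'$, with $\alpha'=|I'|^{\gamma_1}$, it contains
$$S_g=\int_J\Big(\iint_{I\times[t,v]}g\,\xi\Big)dX_{I'}(v)\quad(g=1,a,c),\qquad\text{weights }\ \alpha\alpha'\beta^2,\ \alpha^2\alpha'\beta^2,\ \alpha^2\alpha'\beta^3. \tag{4}$$
These are $\mathbf x^{1\otimes1;22}$, $\mathbf x^{11\otimes1;022}$ and $\mathbf x^{11\otimes1;222}$ in [CT]. It also contains (4) with the two directions exchanged.

The *size* of such a collection is the least $M\ge\|x\|_\gamma$ for which each entry is at most $M$ times its weight. The *distance* between two collections is the size of their entrywise difference. A *geometric rough sheet* is a limit, in this distance, of the rough sheets of smooth functions.

**The reduced lift.** For $i\in\{0,1\}$ and $r\in[0,1]$, define
$$A^i(\Delta)=\iint_\Delta(x_{uv}-x_{sv})^i\,\xi,\qquad B^i_r(\Delta)=\iint_\Delta(x_{rv}-x_{rt})(x_{uv}-x_{sv})^i\,\xi .$$
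Thus $A^0=\square x$. We call $(x,A^1,B^0,B^1)$ the *reduced lift*. Its size and distance are defined in the same way from the bounds
$$|A^i|\le M\alpha^{i+1}\beta,\qquad |B^i_r|\le M\alpha^{i+1}\beta^2,\qquad |B^i_{r'}-B^i_r|\le M|r'-r|^{\gamma_1}\alpha^{i+1}\beta^2. \tag{5}$$

**Theorem A.** *Let $\varphi\in C^6(\mathbb R)$, and give $z^1,z^2$ the norm $\sup_\Delta|z(\Delta)|/(\alpha\beta)$. On smooth sheets of bounded size:*

(a) *$z^1$ and $z^2$ are bounded Lipschitz functions of the reduced lift.*

(b) *The reduced lift is a bounded Lipschitz function of the rough sheet.*

(c) *With $\nu_1=\xi$ and $\nu_2=\omega$, we have for $j=1,2$*
$$z^j=y^j_{st}\iint_\Delta\nu_j+y^{j+1}_{st}\iint_\Delta(a+b+c)\,\nu_j+y^{j+2}_{st}\iint_\Delta w\,\nu_j+\rho^j,\qquad|\rho^j|\le C(\alpha^3\beta+\alpha\beta^3). \tag{6}$$

*Consequently $z^1,z^2$ extend uniquely to continuous functions of geometric rough sheets. They are the limits of the classical integrals along any smooth approximation of the rough sheet, and (1) and (6) remain true.*

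Multiplying $\rho^j$ by $\alpha^2/(\alpha^2+\beta^2)$ and by $\beta^2/(\alpha^2+\beta^2)$ splits it into increments of regularities $(3\gamma_1,\gamma_2)$ and $(\gamma_1,3\gamma_2)$. So (6) is the expansion asserted in [CT].

## 3. Proof of Theorem A

All sheets in this section are smooth. Constants in $\lesssim$ depend only on $\gamma_1,\gamma_2$, the size bound $M$, and local norms of the functions being composed.

**A convention that gives the Lipschitz bounds.** Let $x,\tilde x$ have size at most $M$ and distance at most $\varepsilon>0$. Give $\mathbb R^2$ the coordinatewise product and the norm
$$|(p,\tilde p)|=\max(|p|,|\tilde p|)+|p-\tilde p|/\varepsilon .$$
This norm is submultiplicative. A $C^1$ function, applied coordinatewise, sends bounded arguments to bounded values, uniformly in $\varepsilon$. The pair $(x,\tilde x)$ is a sheet with values in this algebra, of size at most $M+1$.

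The estimates in §§3.1–3.3 use only these properties and Taylor's formula with integral remainder, and they are to be read in this algebra. A bound $|Z|\lesssim\alpha\beta$ then says both that $|Z(x)|\lesssim\alpha\beta$ and that $|Z(x)-Z(\tilde x)|\lesssim\varepsilon\alpha\beta$.

### 3.1. Two one-parameter facts

Cut an interval $I$ at its midpoint $m$ into $I_-$ and $I_+$. The *defect* of an interval function $\Xi$ is $\Xi(I)-\Xi(I_-)-\Xi(I_+)$.

**Lemma 1 (sewing).** *Suppose that $\Xi(I)=O(|I|^2)$, with any constant, and that the defect is at most $K|I|^\mu$ with $\mu>1$. Then $|\Xi(I)|\le K|I|^\mu/(1-2^{1-\mu})$.*

*Proof.* Bisecting $n$ times gives $|\Xi(I)|\le K|I|^\mu\sum_{j<n}2^{j(1-\mu)}+O(2^{-n})$. ∎

In each application, the first hypothesis holds by smoothness.

Call a pair of smooth paths $(p,q)$, with $p$ vector valued, *good* if for all $J$
$$|p_t|\lesssim1,\qquad |p(J)|+|q(J)|\lesssim\beta,\qquad\Big|\int_J(p-p_t)\,dq\Big|\lesssim\beta^2 .$$

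**Lemma 2.** *If $(p,q)$ is good and $F\in C^3$, then*
$$\Big|\int_J\big[F(p)-F(p_t)-\nabla F(p_t)\cdot(p-p_t)\big]dq\Big|\lesssim\beta^3. \tag{7}$$
*In particular,*
$$\Big|\int_JF(p)\,dq\Big|\lesssim\beta,\qquad\Big|\int_J[F(p)-F(p_t)]\,dq\Big|\lesssim\beta^2,\qquad\Big|\int_J(p-p_t)^{\otimes2}dq\Big|\lesssim\beta^3. \tag{8}$$

*Proof.* The defect of the integral in (7) is
$$\big[F(p_m)-F(p_t)-\nabla F(p_t)\cdot p(J_-)\big]\,q(J_+)+\big[\nabla F(p_m)-\nabla F(p_t)\big]\cdot\int_{J_+}(p-p_m)\,dq .$$
This is $\lesssim\beta^3$, so Lemma 1 applies. The last bound in (8) is (7) for quadratic $F$. ∎

### 3.2. The main estimate: part (a)

Put $Q^i_I(v)=A^i(I\times[0,v])$, so that $dQ^0_I=dX_I$. The bounds (5) say the following.

> **(G)** The pair $(p,\,Q^i_I/\alpha^{i+1})$ is good, uniformly, whenever each coordinate of $p$ has the form $x_{r\cdot}$ or $X_{I'}/|I'|^{\gamma_1}$.

Fix $J$, let $f=\varphi'$, and expand in the first variable only:
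$$\Xi(I)=\iint_{I\times J}\big[f(x_{uv})-f(x_{sv})-f'(x_{sv})(x_{uv}-x_{sv})\big]\,\xi .$$
Its defect is
$$\int_J\big[f(x_{mv})-f(x_{sv})-f'(x_{sv})X_{I_-}(v)\big]\,dQ^0_{I_+}(v)+\int_J\big[f'(x_{mv})-f'(x_{sv})\big]\,dQ^1_{I_+}(v).$$
Let $\eta=|I_\pm|^{\gamma_1}$ and $p=(x_{s\cdot},\,X_{I_-}/\eta)$. The two brackets equal $\eta^2F_0(p)$ and $\eta F_1(p)$, where
$$F_0(p)=p_2^2\int_0^1(1-\tau)f''(p_1+\tau\eta p_2)\,d\tau,\qquad F_1(p)=p_2\int_0^1f''(p_1+\tau\eta p_2)\,d\tau .$$
These functions are locally bounded in $C^3$, uniformly in $\eta\le1$. By (G) and (8), the defect is $\lesssim\eta^3\beta$. Lemma 1 gives $|\Xi(I)|\lesssim\alpha^3\beta$.

By the definition of $\Xi$,
$$z^1=\int_Jf(x_{sv})\,dQ^0_I(v)+\int_Jf'(x_{sv})\,dQ^1_I(v)+\Xi(I).$$
Applying (7) to these two integrals yields
$$\big|z^1-y^1_{st}A^0-y^2_{st}(A^1+B^0_s)-y^3_{st}B^1_s\big|\lesssim\alpha^3\beta+\alpha\beta^3. \tag{9}$$
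Hence $|z^1|\lesssim\alpha\beta$. By (2), the same bound holds for $z^2=\square\varphi(x)-z^1$. This proves (a).

### 3.3. Comparison with the rough sheet: part (b)

Assume the bounds (3) and (4). We have $A^1=\iint(a+c)\xi$ and $B^0_s=\iint b\,\xi$. For $I'=[r,r']$, integration by parts in $v$ gives
$$B^i_{r'}-B^i_r=\square x(I'\times J)\,A^i(\Delta)-S_{(a+c)^i}.$$
This proves all of (5) except the bound on $B^1_r$, and for that it suffices to take $r=s$. In particular, (G) is available for $i=0$. The same statements hold with the directions exchanged.

It remains to bound $B^1_s=\iint b(a+c)\xi$ by a multiple of $\alpha^2\beta^2$. The product rule gives
$$(ab-\tfrac12c^2)\,\partial_1\partial_2x-c\,\partial_1x\,\partial_2x=\partial_1\big[ab\,\partial_2c-\tfrac12c^2\partial_2x\big]-\partial_2\big[(bc+\tfrac12c^2)\,\partial_1a\big].$$
Integrating over $\Delta$, we obtain
$$\begin{aligned}B^1_s={}&\iint c\,\omega+\bar a\iint b\,\xi-\bar b\Big(\bar a\bar c-\iint a\,\xi\Big)\\&-\frac12\int_Jc_{s'v}^2\,d_vx_{s'v}-\frac12\int_Ic_{ut'}^2\,d_ux_{ut}+\frac12\iint(2bc+c^2)\,\xi .\end{aligned} \tag{10}$$
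The first line is $\lesssim\alpha^2\beta^2$ by (3). The pair $(X_I/\alpha,\,x_{s'\cdot})$ is good, by (G) and integration by parts. So (8) bounds the integral over $J$ by a multiple of $\alpha^2\beta^3$. Symmetrically, the integral over $I$ is $\lesssim\alpha^3\beta^2$.

For the last term, exchange the directions and consider
$$\Xi(I)=\iint_{I\times J}(2ac+c^2)\,\xi=\iint_{I\times J}\big[(x_{uv}-x_{sv})^2-(x_{ut}-x_{st})^2\big]\xi .$$
Its defect is
$$\int_J\big[X_{I_-}(v)^2-X_{I_-}(t)^2\big]dX_{I_+}(v)+2(B^1_m-B^1_s)(I_+\times J)+2X_{I_-}(t)\iint_{I_+\times J}c\,\xi ,$$
where the last $c$ is based at the corner of $I_+\times J$. Each term is $\lesssim\alpha^3\beta^2$: the first by (8), the second by the part of (5) already proved, and the third by (3). Lemma 1 gives $|\Xi(I)|\lesssim\alpha^3\beta^2$. The last term of (10) is therefore $\lesssim\alpha^2\beta^3$, which proves (b).

### 3.4. The expansions: part (c)

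Here $x$ is real valued. Since $2\alpha^2\beta^2\le\alpha^3\beta+\alpha\beta^3$, the terms $B^1_s$ and $\iint w\,\nu_j$ can be absorbed in the remainder. Thus (9) proves (6) for $j=1$.

For $j=2$, write $\varphi=P+\psi$, where $P$ is the cubic Taylor polynomial of $\varphi$ at $x_{st}$. The contribution of $P$ to $z^2$ is exactly the first two terms of (6). The contribution of $\psi$ is
$$\square\psi(x)-\iint\psi'(x)\,\xi .$$
The first term is $\lesssim\alpha\beta(\alpha^2+\beta^2)$ by (2), because $|\psi'(\bar x)|+|\psi''(\bar x)|\lesssim\alpha^2+\beta^2$. The second obeys the same bound by (9), because $\psi',\psi'',\psi'''$ vanish at $x_{st}$. This proves (c).

By (a) and (b), the maps $z^j$ extend uniquely to the closure of the smooth rough sheets. Relations (1) and (6) pass to the limit. ∎

## 4. The Skorohod theorem

### 4.1. Setting and statement

A centered Gaussian sheet with product covariance can be written as
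$$x_{uv}=W(e_{uv}),\qquad e_{uv}=k_u\otimes l_v .$$
Here $k,l$ are curves in real Hilbert spaces $\mathfrak H_1,\mathfrak H_2$, and $W$ is isonormal on $\mathfrak H=\mathfrak H_1\otimes\mathfrak H_2$. Put $R_1(u)=\|k_u\|^2$ and $R_2(v)=\|l_v\|^2$. As in [CT], a function $\varphi\in C^N$ satisfies the growth condition (GC) if
$$|\varphi^{(j)}(\zeta)|\le Ce^{\lambda\zeta^2}\quad(j\le N)\qquad\text{for some }\lambda<\frac1{4\max_{u,v} R_1(u)R_2(v)} .$$

Let $D$ be the Malliavin derivative and $\delta$ the divergence. The Skorohod integrals of [CT] are
$$\begin{gathered}z^{1,\diamond}=\delta\Big(\iint_\Delta y^1\,dk_u\otimes dl_v\Big),\qquad z^{2,\diamond}=\delta^2\Big(\iint_\Delta y^2\,(dk_u\otimes l_v)\otimes(k_u\otimes dl_v)\Big),\\ U_1^\diamond=\int_J\delta\Big(\int_Iy^3R_1(u)\,dk_u\otimes l_v\Big)dR_2(v).\end{gathered} \tag{11}$$
The Hilbert-valued integrals will be constructed as limits of Riemann sums. The first two are the elements denoted $y^1\mathbf 1_\Delta$ and $N(y^2)$ in [CT]. Also put
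$$T=\iint_\Delta y^2\,dR_1dR_2,\qquad T'=\iint_\Delta y^4R_1R_2\,dR_1dR_2,\qquad U_1=\int_J\Big(\int_IR_1(u)\,d_uy^2_{uv}\Big)dR_2(v).$$
Define $U_2$ and $U_2^\diamond$ symmetrically.

The inner integral in $U_1$ is an ordinary Stieltjes integral, by integration by parts. This $U_1$ is the mixed integral $\iint y^3R_1\,d_1x\,dR_2$ of [CT]. Indeed, they define that integral by summing $R_1(s)(y^3_{st}\bar a+\frac12y^4_{st}\bar a^2)R_2(J)$ over a fine grid, and the bracket equals $y^2_{s't}-y^2_{st}+O(|I|^{3\gamma_1})$.

The corrections to be proved are
$$z^{1,\diamond}=z^1-\tfrac14T,\qquad z^{2,\diamond}=z^2-\tfrac14T-\tfrac12(U_1+U_2)+\tfrac14T',\qquad U_j^\diamond=U_j-\tfrac12T'. \tag{12}$$
Substituting them in (1) gives the Skorohod formula
$$\square\varphi(x)=z^{1,\diamond}+z^{2,\diamond}+\tfrac12T+\tfrac12(U_1^\diamond+U_2^\diamond)+\tfrac14T'. \tag{13}$$

For the fractional Brownian sheet with indices $H_1,H_2$, let $\mathfrak H_j$ consist of the $h\in L^2(\mathbb R;\mathbb C)$ with $h(-\zeta)=\overline{h(\zeta)}$. Take
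$$k_u(\zeta)=c_{H_1}(e^{\mathrm iu\zeta}-1)|\zeta|^{-H_1-1/2},$$
normalized so that $\|k(I)\|=|I|^{H_1}$. Define $l$ likewise with $H_2$. Then $R_j(u)=u^{2H_j}$.

Let $\Pi_n$ be multiplication by $\mathbf 1_{|\zeta|\le n}$. The smooth curves $k^n=\Pi_nk$ and $l^n=\Pi_nl$ define $e^n$, $R^n_j$, and the smooth sheet $x^n$ of [CT, §7].

**Theorem B.** *Let $x$ be a fractional Brownian sheet with $H_1,H_2\in(1/4,1)$, and let $\varphi\in C^6$ satisfy (GC). The integrals (11) exist and are the $L^2$ limits of the same integrals for $x^n$. The classical integrals $z^j(x^n)$ converge in $L^2$ to limits $z^j$, and (12) and (13) hold. If $H_1,H_2>1/3$, these limits are the rough integrals of Theorem A.*

### 4.2. Proof

We use two textbook facts [N, Chapter 1]:

- the maps $\delta^j:\mathbb D^{j,2}(\mathfrak H^{\otimes j})\to L^2$ are bounded;
- $\delta(Fh)=FW(h)-\langle DF,h\rangle$ for $F\in\mathbb D^{1,2}$ and $h\in\mathfrak H$.

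At a fixed point $(u,v)$, applying the second fact once and then twice gives
$$\begin{aligned}\delta(y^jh)={}&y^jW(h)-y^{j+1}\langle e,h\rangle,\\ \delta^2(y^2h\otimes h')={}&y^2\big[W(h)W(h')-\langle h,h'\rangle\big]\\&-y^3\big[\langle e,h\rangle W(h')+\langle e,h'\rangle W(h)\big]+y^4\langle e,h\rangle\langle e,h'\rangle.\end{aligned} \tag{14}$$

For smooth curves, $\langle k,\dot k\rangle=R_1'/2$ and $\langle l,\dot l\rangle=R_2'/2$. Use (14) with the vectors $\dot k\otimes\dot l$, $\dot k\otimes l$ and $k\otimes\dot l$ occurring in (11), and integrate over $\Delta$. This gives (12), and hence (13), for $x^n$. We pass to the limit using two lemmas.

**Lemma 3.** *Let $V$ be a Hilbert space, $H=H_1$ and $\theta>(\frac12-H)_+$. Let $g:I\to V$ have finite $\theta$-Hölder seminorm $[g]_\theta$. The sums $\sum g_{s_i}\otimes k(I_i)$ over successive bisections of $I$ converge to a limit $K_Ig$, and*
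$$\|K_Ig\|\le C|I|^H\big(\sup\|g\|+|I|^\theta[g]_\theta\big).$$

*Proof.* Cut $I$ into $N$ equal intervals. The numbers $\langle k(I_i),k(I_j)\rangle$ have sum $|I|^{2H}$ and diagonal sum $N^{1-2H}|I|^{2H}$. Off the diagonal they all have the sign of $H-\frac12$, by convexity or concavity of $u^{2H}$. Their absolute values therefore sum to at most $2N^{(1-2H)_+}|I|^{2H}$. Hence, for any $g_i\in V$,
$$\Big\|\sum g_i\otimes k(I_i)\Big\|\le\sqrt2\,N^{(1/2-H)_+}|I|^H\max\|g_i\| .$$
The difference of two successive Riemann sums has this form with $\|g_i\|\le[g]_\theta(|I|/N)^\theta$. Sum over $N=2,4,8,\dots$ ∎

Define $L_J$ in the same way from $l$. Since $H_j>1/4$, we can fix $\theta_j$ with $(\frac12-H_j)_+<\theta_j<H_j$. The sheet norm $\|\cdot\|_\theta$ of §2 is equivalent to the norm of $C^{\theta_1}([0,1];C^{\theta_2}([0,1];V))$. So $K_IL_J$ is bounded for this norm.

**Lemma 4.** *For $1\le j\le4$, $\varphi^{(j)}(x^n)\to y^j$ in $\|\cdot\|_\theta$, as sheets with values in $\mathbb D^{4-j,2}$.*

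*Proof.* For $i+j\le4$, consider
$$\Phi(h)=D^i\varphi^{(j)}(W(h))=\varphi^{(i+j)}(W(h))\,h^{\otimes i}$$
on the unit ball of $\mathfrak H$. This ball is convex and contains every $e^n_{uv}$ and $e_{uv}$. On it, (GC) bounds $\varphi^{(m)}(W(h))$, for $m\le6$, in $L^p$ for some $p>2$. By Hölder's inequality, the first and second derivatives of $\Phi$ in unit directions are bounded in $L^2$.

The mean value formula and (2) now show that $\|\Phi(e^n)\|_{(H_1,H_2)}$ is bounded in $n$, and likewise for $e$. Since $e^n\to e$ uniformly, also $\Phi(e^n)\to\Phi(e)$ uniformly. Interpolation gives convergence for the smaller exponents $\theta_j$. ∎

Up to a permutation of tensor factors, the arguments of the divergences in (11) are
$$K_IL_J(y^1),\qquad K_IL_J(y^2e),\qquad K_I(y^3_{\cdot v}R_1)\otimes l_v .$$
By Lemmas 3 and 4 they lie in the Hilbert-valued spaces $\mathbb D^{1,2}$, $\mathbb D^{2,2}$ and $\mathbb D^{1,2}$, respectively. So the integrals (11) exist.

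For $x^n$ the operators become $\Pi_nK_I$ and $\Pi_nL_J$, and the projections $\Pi_n$ converge strongly to the identity. The integrands converge by Lemma 4, since the factors $e^n$ and $R^n_j$ also converge in the $\theta$-Hölder norms. Boundedness of $\delta$ and $\delta^2$ now gives $L^2$ convergence of all three divergences. For the third, the convergence holds for each $v$, with a bound uniform in $v$.

For the remaining integrators, differentiation gives
$$(R^n_j)'(u)=4c_{H_j}^2\,u^{2H_j-1}\int_0^{nu}\zeta^{-2H_j}\sin\zeta\,d\zeta. \tag{15}$$
The last integral is bounded and converges as $nu\to\infty$. So $(R_j^n)'$ converges in $L^1[0,1]$, necessarily to $R_j'$. It follows that $T,T',U_j,U_j^\diamond$ for $x^n$ converge in $L^2$ to those for $x$.

By (12) for $x^n$, the integrals $z^j(x^n)$ converge too, and (12) and (13) pass to the limit.

Finally, suppose $H_j>1/3$. The rough sheet of $x$ is by definition the limit of those of $x^n$, so Theorem A identifies $z^j$ with the rough integral. By Theorem A(a), only convergence of the reduced lifts is needed for this. We prove that convergence in the appendix. ∎

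## 5. Regular Gaussian sheets

Assume now, as in [CT, Hypothesis 6.4], that:

- $k$ and $l$ are Hölder of order greater than $1/2$;
- $R_1$ and $R_2$ are Lipschitz;
- $\sum_{i,j}|\langle k(I_i),k(I_j)\rangle|$ is bounded over all partitions, and likewise for $l$.

In a sum over a grid, $y^j$ is evaluated at the lower left corner of each cell, and $\bar a,\bar b,\bar c$ are the increments of that cell. The Wick products we need are $F\diamond W(h)=\delta(Fh)$ and $F\diamond W(h)\diamond W(h')=\delta^2(Fh\otimes h')$.

**Theorem C.** *Let $\varphi\in C^4$ satisfy (GC). Then the integrals (11) exist, and (12) and (13) hold with $z^1,z^2$ the Young integrals. Along any grids with mesh tending to zero,*
$$\sum y^1\diamond\bar c\to z^{1,\diamond},\qquad\sum y^2\diamond\bar a\diamond\bar b\to z^{2,\diamond}$$
*in $L^2$ and almost surely.*

*Proof.* We use Young's one-parameter theorem [Y]. For $\gamma$-Hölder Banach-valued paths with $\gamma>1/2$ and a bounded bilinear pairing, Riemann sums approximate $\int f\,dg$ within $C[f]_\gamma[g]_\gamma\,\mathrm{mesh}^{2\gamma-1}$. The product and chain rules hold for this integral.

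*Pathwise sums.* By Kolmogorov's criterion, $\|x\|_\gamma<\infty$ almost surely for some $\gamma_j>1/2$. By (2), the paths $u\mapsto x_{u\cdot},\,y^1_{u\cdot},\,y^2_{u\cdot}$ are $\gamma_1$-Hölder in $E=C^{\gamma_2}(J)$. So the functionals
$$\Lambda^1_u(g)=\int_Jy^1_{uv}\,dg_v,\qquad\Lambda^2_u(g)=\int_Jy^2_{uv}\,g_v\,d_vx_{uv}$$
are $\gamma_1$-Hölder paths in $E^*$, and their Riemann sums in $v$ converge in that Hölder norm. Young's theorem in $u$ shows that $\sum y^1\bar c$ and $\sum y^2\bar a\bar b$ converge to the Young integrals $z^j=\int_I\Lambda^j_u(dx_{u\cdot})$. Since $(\Lambda^1_u+\Lambda^2_u)(g)=[y^1_{uv}g_v]_{v=t}^{t'}$, the chain rule gives (1).

*Convergence in $L^2$.* The variation assumption gives
$$\Big\|\sum g_{ij}\otimes k(I_i)\otimes l(J_j)\Big\|\le C\max\|g_{ij}\|,$$
and similarly in one variable. Thus Riemann sums converge for every continuous Hilbert-valued integrand. By (GC) and uniform integrability, $y^j$ is continuous with values in $\mathbb D^{4-j,2}$. Applying $\delta$ and $\delta^2$ shows that the integrals (11) exist and are the $L^2$ limits of their Wick sums.

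*Corrections.* Expand the Wick sums by (14). We have
$$\langle k_{s_i},k(I_i)\rangle=\tfrac12R_1(I_i)-\tfrac12\|k(I_i)\|^2,\qquad\sum_i\|k(I_i)\|^2\to0,$$
and the same holds for $l$. In terms containing the single increment $\bar a$, sum first over $i$. By Young's theorem, $\sum_iR_1y^3\bar a$ approaches $\int_IR_1\,d_uy^2$, uniformly in the second variable. Treat $\bar b$ symmetrically. The other correction terms are ordinary Stieltjes sums, up to errors tending to zero.

The Wick sums therefore converge almost surely to the right sides of (12). This proves (12), and with (1) it gives (13). ∎

## Appendix. The reduced lift of the fractional sheet

In [CT], convergence of the lifts is quoted from [CG]. Here is a direct proof of the part we use.

**Proposition.** *If $1/3<\gamma_j<H_j$, the reduced lifts of $x^n$ converge in probability.*

*Proof.* The sheets vanish on the axes. So $B^i_0=0$, and $A^0$ controls $\|x^n\|_\gamma$. It suffices to treat $A^i$ and $B^i_{I'}:=B^i_{r'}-B^i_r$, where $I'=[r,r']$.

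*Moments.* These quantities are the integrals $\iint g\,\xi$ for $x^n$, with $g=G_1^iG_2^j$, $i,j\in\{0,1\}$, and
$$G_1=W\big((k^n_u-k^n_s)\otimes l^n_v\big),\qquad G_2=W\big(k^n(I')\otimes(l^n_v-l^n_t)\big).$$
The curves $k^n,l^n$ have stationary increments. The formula for $\delta(Fh)$ therefore gives
$$\begin{aligned}\iint g\,\xi={}&\delta\big((\Pi_n\otimes\Pi_n)K_IL_Jg\big)+\frac i4\iint_\Delta G_2^j\,(R^n_1)'(u-s)\,(R^n_2)'(v)\,du\,dv\\&+\frac j2\int_J\big\langle k^n(I'),K_IG_1^i\big\rangle\,(R^n_2)'(v-t)\,dv .\end{aligned}$$
By (15), $\int_0^h|(R^n_m)'|\le Ch^{2H_m}$ for $m=1,2$, and $\int_J|(R^n_2)'|\le C|J|^{H_2}$. Together with Lemma 3, this bounds each term in $L^2$ by
$$C\,|I|^{(1+i)H_1}\,|I'|^{jH_1}\,|J|^{(1+j)H_2},$$
uniformly in $n$. Each term converges in $L^2$ as in §4.2. The variables lie in Wiener chaoses of order at most three, so by hypercontractivity both statements hold in every $L^p$.

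Divide by the weights in (5), take $p$ large, and sum the $p$-th moments over all dyadic intervals involved. The sum is finite because $\gamma_j<H_j$. So the sizes, computed over dyadic intervals only, are bounded in $L^p$. By dominated convergence, the corresponding distance between the lifts of $x^n$ and $x^{n'}$ tends to zero in $L^p$.

*All intervals.* We use the usual chaining argument. Let $\mu>0$, and let $\Xi$ be a continuous interval function. Suppose that $|\Xi(I)|\le K|I|^\mu$ for dyadic $I$, and that the defect for every cut of every $I$ is at most $K|I|^\mu$. Then $|\Xi(I)|\le C_\mu K|I|^\mu$ for all $I$. Indeed, an interval with dyadic endpoints splits into two strings of dyadic intervals with strictly monotone lengths. Removing the largest interval of a string repeatedly costs a geometric series, and continuity handles general endpoints.

Apply this to $A^0,B^0_{I'},A^1,B^1_{I'}$, in that order. For each, extend first in $I'$, then in $J$, then in $I$. There are only three kinds of nonzero defect:
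$$\square x(I'\times J_-)\,A^i(I\times J_+),\qquad\int_JX_{I_-}\,dX_{I_+},\qquad\int_J\big(X_{I'}-X_{I'}(t)\big)X_{I_-}\,dX_{I_+}.$$
They arise from cutting $J$ in $B^i_{I'}$, cutting $I$ in $A^1$, and cutting $I$ in $B^1_{I'}$, respectively. The first is $\lesssim\alpha'\alpha^{i+1}\beta^2$ by the earlier steps. The other two are $\lesssim\alpha^2\beta$ and $\lesssim\alpha'\alpha^2\beta^2$, by (8) and (G) for $i=0$.

Read in the algebra of §3, this bounds the full distance by the dyadic distance times a constant depending on the dyadic sizes. The reduced lifts are therefore Cauchy in probability. ∎
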